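\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}

\newcommand{\PGf}{\mathcal{P}}
\newcommand{\Cl}{\mathscr{C}}
\newcommand{\bQ}{\boldsymbol{Q}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}

\title{Area moments of punctured polygons\\ by successive puncturing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\centerline{Mathematics Subject Classifications: 05A15, 05A16}

\begin{abstract}
A punctured polygon is what remains of a lattice polygon when disjoint polygons
are cut from its interior. Richard, Jensen and Guttmann showed that, for large
perimeter, the area moments of a model with $r$ punctures are determined by
those of the model without punctures. We give a short proof of their theorem
in its full generality. The punctures are cut one after another, and each cut
is treated exactly like a factor of area. One inequality then replaces the
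separate estimates for the different kinds of interaction, and no lemma on
convolutions is needed. For the $k^{th}$ moment, the proof uses only the
moments of orders $0$ and $k+r$ of the unpunctured model.

We also deduce the limit law of area, and show that the shapes of the
punctures are asymptotically independent.
\end{abstract}

\section{Introduction}

Self-avoiding polygons, counted by perimeter and area, are a standard model of
ring polymers and of two-dimensional vesicles \cite{MS93,LSF87}. Allowing them
to have holes is a first step from polygons towards general polyominoes. Few
models with holes have been solved, so one would like to read off their
asymptotic behaviour from that of the model without holes.

This was achieved by Richard, Jensen and Guttmann. Their main result
\cite[Thm~2]{RJG08} says that, if the critical perimeter generating function is
finite and area typically grows like a higher power of perimeter than the
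first, then $r$ punctures shift the order of an area moment by $r$, up to an
explicit constant factor. The result is reviewed in \cite[Sec~3.8]{R09}, and
the argument of \cite{RJG08} is the only proof known to us.

In that argument all punctures are placed simultaneously. Three errors are then
estimated by three different multiple sums. They account for the area lost to
the punctures, for contacts between two punctures, and for contacts of $j$
punctures with the outer boundary, $1\le j\le r$. Punctures of unbounded size
are reached by a truncation, combined with an $r$-fold application of a lemma
on Cauchy products, which is proved by a case analysis in an appendix.

Here we keep the upper bound of \cite{RJG08}, and the principle, going back to
\cite{GJWE00}, that a small hole has about as many positions as the polygon has
cells. The simplification comes from cutting the punctures successively. A new
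puncture need only avoid the boundary drawn so far, whose length is at most the
total perimeter, and it does not matter whether that boundary is inner or
outer. Hence there are no interactions to classify. Moreover, we fix the shapes
of the punctures first and sum over them last. The sum has a majorant in
product form, because a sum of numbers $\ge2$ is at most their product.

The article is arranged as follows. Section~\ref{sec:punc} contains the
definitions, the hypothesis and some earlier results. The theorem is proved in
Section~\ref{sec:moments}, which ends with its consequences for limit
distributions. A brief discussion concludes the paper.

\section{Punctured polygons}\label{sec:punc}

By a \emph{polygon} we mean the closed region bounded by a self-avoiding cycle
of the square lattice. We write $|P|\ge2$ for the half-perimeter of a polygon
$P$ and $a(P)$ for its area. Throughout, $\Cl$ is an arbitrary class of
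polygons, considered up to translation. Examples are the class of all polygons
and the class of staircase polygons.

Let $P,Q_1,\ldots,Q_r$ be translates of members of $\Cl$, where $r\ge0$, such
that the $Q_i$ are pairwise disjoint and lie in the interior of $P$. Removing
the interiors of the $Q_i$ from $P$ leaves a \emph{punctured polygon} $R$, with
half-perimeter $|R|=|P|+\sum_i|Q_i|$ and area $a(R)=a(P)-\sum_ia(Q_i)$. Its
boundary $\partial R$ consists of $r+1$ disjoint cycles, and so contains exactly
$2|R|$ lattice points. A further puncture is admissible precisely when it lies
in the interior of $R$.

The \emph{area moment coefficients} are
\[
p_m^{(k)}=\sum_{|P|=m}a(P)^k,\qquad p_m^{(r,k)}=\sum_{|R|=m}a(R)^k
\qquad(k\in\mathbb N_0),
\]
where $P$ runs over $\Cl$, and $R$ runs over the punctured polygons with $r$
punctures, up to translation. In particular $p_m^{(k)}=0$ for $m<2$. If the
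second sum is restricted by $\sum_i|Q_i|=s$, we denote it by $p_m^{(r,k,s)}$. We
put $\PGf_k(x)=\sum_mp_m^{(k)}x^m$.

The hypothesis of \cite{RJG08} concerns the unpunctured model only. It reads
\begin{equation}\label{eq:hyp}
p_m^{(k)}\sim A_kx_c^{-m}m^{\gamma_k-1}\quad(m\to\infty),\qquad
\gamma_k=\frac{k-\theta}{\phi}\qquad(k\in\mathbb N_0),
\end{equation}
with constants $A_k>0$, $x_c>0$, $\theta\in\mathbb R$ and $0<\phi<1$. It holds
for staircase polygons with $(\theta,\phi)=(1/3,2/3)$, and is conjectured for
the class of all polygons with $(\theta,\phi)=(1,2/3)$, see \cite{RJG08,R09}.
Under Eq.~(\ref{eq:hyp}), the positive quantity
$\PGf_0(x_c)=\sum_{Q\in\Cl}x_c^{|Q|}=\lim_{x\nearrow x_c}\PGf_0(x)$ is finite
exactly when $\theta>0$.

We recall some related work, none of which is used below. Janse van Rensburg and
Whittington \cite{JW90} showed that a fixed number of punctures does not alter
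the growth constant of polygons counted by area. Guttmann, Jensen, Wong and
Enting \cite{GJWE00} did the same for polygons counted by perimeter, and
predicted that each puncture raises the critical exponent by $3/2$. For
staircase polygons with one puncture, a differential equation for the perimeter
generating function was inferred from series in \cite{GJ06} and solved in
\cite{AHM16}. A variant with a rotated puncture is solved in \cite{JR08}.

\section{Asymptotic behaviour of punctured polygons}\label{sec:moments}

All the geometry is in subsection~\ref{sec:shape}, where the punctures have
prescribed shapes. Summing over finitely many shapes gives
\cite[Thm~1]{RJG08} in subsection~\ref{sec:bounded}, and summing over all shapes
gives the main theorem \cite[Thm~2]{RJG08} in subsection~\ref{sec:arb}.
Subsection~\ref{sec:limit} contains applications. We fix $r\ge1$ and $k\ge0$,
and write $K=k+r$.

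\subsection{Polygons with $r$ punctures of given shapes}\label{sec:shape}

For $\bQ=(Q_1,\ldots,Q_r)\in\Cl^r$ put $|\bQ|=\sum_i|Q_i|$. Let
$W_m^{(k)}(\bQ)$ be the sum of $a(R)^k$ over all punctured polygons $R$ of
half-perimeter $m$, equipped with a numbering $1,\ldots,r$ of their punctures
such that puncture $i$ is a translate of $Q_i$. The punctures of $R$ are
distinct subsets of the plane, even when their shapes agree, so they can be
numbered in $r!$ ways. Thus
\begin{equation}\label{eq:sum}
r!\,p_m^{(r,k,s)}=\sum_{|\bQ|=s}W_m^{(k)}(\bQ),\qquad
r!\,p_m^{(r,k)}=\sum_{\bQ\in\Cl^r}W_m^{(k)}(\bQ).
\end{equation}

\begin{prop}\label{prop:shape}
Assume Eq.~(\ref{eq:hyp}). For every $\bQ\in\Cl^r$ we have
$W_m^{(k)}(\bQ)\le p^{(K)}_{m-|\bQ|}$ for all $m$, and
\[
W_m^{(k)}(\bQ)\sim p^{(K)}_{m-|\bQ|}\sim x_c^{|\bQ|}\,p_m^{(K)}
\qquad(m\to\infty).
\]
\end{prop}

\begin{proof}
Let $t$ be the total area of $Q_1,\ldots,Q_r$, let $v$ be their total number of
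lattice points, interior or boundary, and put $c=t+2v$. Fix an outer polygon $P$
of half-perimeter $\ell=m-|\bQ|$. Its contribution $w(P)$ to $W_m^{(k)}(\bQ)$ is
the number of ways of making $K$ successive choices: cut out translates of
$Q_1,\ldots,Q_r$ in turn, and then, $k$ times, point at one of the remaining
cells. We claim that \emph{each choice has between $a(P)-cm$ and $a(P)$
options}, whatever the earlier choices were.

At any stage, the current punctured polygon $R$ has between $a(P)-t$ and $a(P)$
cells. This settles the last $k$ choices. To cut out $Q_i$, we must move a
distinguished cell of $Q_i$ onto a cell of $R$. As $Q_i$ is connected, such a
translate lies in the interior of $R$ unless it meets $\partial R$. In that case
one of its at most $v$ lattice points falls on one of the at most $2m$ lattice
points of $\partial R$, and this pair of points determines the translation. So
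at most $2mv$ cells of $R$ are excluded, and the claim follows.

Multiplying the numbers of options, we obtain
\begin{equation}\label{eq:key}
a(P)-cm\le w(P)^{1/K}\le a(P),
\end{equation}
the lower bound being trivial if $a(P)\le cm$. Now take $K$-norms over all
$P\in\Cl$ with $|P|=\ell$. The triangle inequality gives
\[
\bigl(p_\ell^{(K)}\bigr)^{1/K}-cm\bigl(p_\ell^{(0)}\bigr)^{1/K}
\le W_m^{(k)}(\bQ)^{1/K}\le\bigl(p_\ell^{(K)}\bigr)^{1/K}.
\]
By Eq.~(\ref{eq:hyp}) we have
$m\bigl(p_\ell^{(0)}/p_\ell^{(K)}\bigr)^{1/K}=O(m^{1-1/\phi})\to0$ and
$p_\ell^{(K)}\sim x_c^{|\bQ|}p_m^{(K)}$, which proves the proposition.
\end{proof}

\subsection{Polygons with $r$ punctures of bounded size}\label{sec:bounded}

\begin{theorem}[{\cite[Thm~1]{RJG08}}]\label{theo:bounded}
Assume Eq.~(\ref{eq:hyp}), and let $s$ satisfy $[x^s]\PGf_0(x)^r\ne0$. Then
\[
p_m^{(r,k,s)}\sim\frac{A_{k+r}\,x_c^s\,[x^s]\PGf_0(x)^r}{r!}\;
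x_c^{-m}m^{\gamma_{k+r}-1}\qquad(m\to\infty).
\]
\end{theorem}

\noindent{\bf Remark.} The case $s=2r$ is that of minimal punctures,
\cite[Prop~2]{RJG08}.

\begin{proof}
The first sum in Eq.~(\ref{eq:sum}) has $[x^s]\PGf_0(x)^r$ terms, and each of
them is asymptotic to $x_c^sp_m^{(K)}$ by Proposition~\ref{prop:shape}.
\end{proof}

\subsection{Polygons with $r$ punctures of arbitrary size}\label{sec:arb}

\begin{theorem}[{\cite[Thm~2]{RJG08}}]\label{theo:arb}
Assume Eq.~(\ref{eq:hyp}). Then, for all $m$,
\[
p_m^{(r,k)}\le\frac{[x^m]\PGf_{k+r}(x)\PGf_0(x)^r}{r!}.
\]
If $\theta>0$, then
\[
p_m^{(r,k)}\sim\frac{[x^m]\PGf_{k+r}(x)\PGf_0(x)^r}{r!}
\sim\frac{A_{k+r}\PGf_0(x_c)^r}{r!}\;x_c^{-m}m^{\gamma_{k+r}-1}
\qquad(m\to\infty).
\]
\end{theorem}

\noindent{\bf Remarks.} {\it i)} For given $r$ and $k$, both theorems use
Eq.~(\ref{eq:hyp}) only for the two orders $0$ and $k+r$.\\
{\it ii)} Staircase polygons have $p_m^{(1)}=4^{m-2}$ and $\PGf_0(x_c)=1/4$.
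Hence $p_m^{(1,0)}\sim4^m/64$, the value found numerically in
\cite[Sec~6.3]{RJG08}.

\begin{proof}
Eq.~(\ref{eq:sum}) and Proposition~\ref{prop:shape} give the upper bound,
\begin{equation}\label{eq:two}
r!\,p_m^{(r,k)}=\sum_{\bQ\in\Cl^r}W_m^{(k)}(\bQ)
\le\sum_{\bQ\in\Cl^r}p^{(K)}_{m-|\bQ|}=[x^m]\PGf_K(x)\PGf_0(x)^r.
\end{equation}
Divide by $p_m^{(K)}$. In both sums the term indexed by $\bQ$ then tends to
$x_c^{|\bQ|}$, and these limits add up to $\PGf_0(x_c)^r$. By dominated
convergence, both equivalences follow once we have a summable majorant for
$p^{(K)}_{m-|\bQ|}/p_m^{(K)}$, valid for all large $m$.

This ratio vanishes unless $\ell=m-|\bQ|\ge2$. In that case the numbers
$\ell,|Q_1|,\ldots,|Q_r|$ are all at least $2$, so their sum $m$ is at most their
product. Put $b=\max\{0,1-\gamma_K\}$. By Eq.~(\ref{eq:hyp}) there are
constants $C$ and $m_0$, independent of $\bQ$, such that for $m\ge m_0$
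\[
\frac{p_\ell^{(K)}}{p_m^{(K)}}
\le C\,x_c^{|\bQ|}\Bigl(\frac m\ell\Bigr)^{b}
\le C\prod_{i=1}^r x_c^{|Q_i|}|Q_i|^b .
\]
The right hand side sums over $\bQ$ to
$C\bigl(\sum_jp_j^{(0)}x_c^jj^b\bigr)^r$. This is finite, since
$p_j^{(0)}x_c^jj^b\sim A_0j^{\gamma_0+b-1}$ and
$\gamma_0+b=\max\{-\theta/\phi,\;1-K/\phi\}<0$.
\end{proof}

\subsection{Limit distribution of area and of puncture shapes}\label{sec:limit}

We turn to the uniform distribution on punctured polygons of half-perimeter $m$.
We use the method of moments in the following form, see \cite[Sec~4.5]{C74}. If
the moments of a sequence of random variables converge to numbers $M_k$ which
satisfy Carleman's condition $\sum_{k\ge1}M_{2k}^{-1/(2k)}=\infty$, then exactly
one law has the moments $M_k$, and the sequence converges to it in distribution.

\begin{theorem}\label{theo:limit}
Assume Eq.~(\ref{eq:hyp}) and $\sum_{k\ge1}A_{2k}^{-1/(2k)}=\infty$. Then there
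is a random variable $X^{(r)}$, unique in law, with moments
$\mathbb E[(X^{(r)})^k]=A_{k+r}/A_r$, and the following statements hold as
$m\to\infty$.
\begin{itemize}
\item[\it i)] For $r$ punctures of total half-perimeter $s$, where
$[x^s]\PGf_0(x)^r\ne0$, the normalised area $a(R)/m^{1/\phi}$ converges to
$X^{(r)}$ in distribution and with all moments.
\item[\it ii)] If $\theta>0$, the same is true for $r$ punctures of arbitrary
size.
\item[\it iii)] In case ii), number the punctures uniformly at random. Then the
normalised area and the $r$ shapes converge jointly in distribution to
independent limits, and each limiting shape equals $Q\in\Cl$ with probability
$x_c^{|Q|}/\PGf_0(x_c)$.
\end{itemize}
\end{theorem}

\noindent{\bf Remarks.} {\it i)} The first two parts are \cite[Thm~3]{RJG08},
with a corrected normalisation. There the amplitudes of the punctured model are
divided by $A_r$, which for punctures of arbitrary size would give total mass
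$\PGf_0(x_c)^r/r!$. They should be divided by the zeroth amplitude of the
punctured model. The two limit laws then coincide, and this replaces the relation
between them in part iii) of that theorem.\\
{\it ii)} Our third part is not stated in \cite{RJG08}. Limits of this Boltzmann
form are familiar for the small components of random structures with one giant
component, see e.g.~\cite{S18}.

\begin{proof}
By Theorems~\ref{theo:bounded} and~\ref{theo:arb}, the $k^{th}$ moment of the
normalised area tends to $A_{k+r}/A_r$ in both models. For the existence and
uniqueness of $X^{(r)}$, and for {\it i)} and {\it ii)}, it remains to check
Carleman's condition for these limits. The numbers $A_j/A_0$ are limits of
moments of non-negative random variables, namely the normalised areas of
unpunctured polygons. So $y_j=(A_j/A_0)^{-1/j}$ is non-increasing, by H\"older's
inequality. By assumption $\sum_ky_{2k}=\infty$, and therefore
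$\sum_ky_{2k+r}\ge\sum_ky_{2k+2r}=\infty$. For $y>0$ we have
$y^{1+r/(2k)}\ge2^{-r}(y-4^{-k})$, because $y^{r/(2k)}\ge2^{-r}$ whenever the
right hand side is positive. Taking $y=y_{2k+r}$ shows that
$\sum_k(A_{2k+r}/A_0)^{-1/(2k)}$ diverges. Replacing $A_0$ by $A_r$ multiplies
the terms by factors tending to $1$, so the condition holds.

For {\it iii)}, Proposition~\ref{prop:shape} and Theorem~\ref{theo:arb} show that
the probability of the list of shapes $\bQ$ is
\[
\frac{W_m^{(0)}(\bQ)}{r!\,p_m^{(r,0)}}\longrightarrow
\prod_{i=1}^r\frac{x_c^{|Q_i|}}{\PGf_0(x_c)},
\]
and these limits sum to $1$. Conditionally on $\bQ$, the normalised area has
$k^{th}$ moment $m^{-k/\phi}W_m^{(k)}(\bQ)/W_m^{(0)}(\bQ)\to A_{k+r}/A_r$. Its
conditional law thus converges to that of $X^{(r)}$ for every $\bQ$, which gives
the joint convergence and the independence.
\end{proof}

\section{Conclusion}

We have derived the theorem of Richard, Jensen and Guttmann from the single
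counting inequality Eq.~(\ref{eq:key}), in which punctures and factors of area
play the same role. Its proof needs only that a puncture is connected and that
the whole boundary has at most $2m$ lattice points. The condition $\phi<1$ makes
the error in Eq.~(\ref{eq:key}) negligible, and the additional condition
$\theta>0$ allows the sum over shapes.

Dominated convergence is also the tool behind the lemma in the appendix of
\cite{RJG08}, which extends a result of Bender \cite[Thm~2]{B74}. Our bound
$m/\ell\le|Q_1|\cdots|Q_r|$ is a form of Peetre's inequality, and a version for
two summands occurs in the proof of that lemma. Using it for all $r+1$ boundary
curves at once, directly in Eq.~(\ref{eq:two}), is what removes the case
analysis, the iteration and the truncation.

As in \cite{RJG08}, the results for the class of all self-avoiding polygons
depend on Eq.~(\ref{eq:hyp}), which is conjectural for that class. The argument
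concerns leading order only, and does not address the correction terms or the
scaling functions conjectured in \cite{RJG08}.

\end{document}
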